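\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\End}{End}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof of the flat extension theorem\\ in $\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the flat extension theorem of Mourrain and Schm\"udgen for hermitian functionals on $*$-algebras from one identity for compressed multiplication operators. The proof needs fewer hypotheses than the original statement. We illustrate the theorem on polynomial algebras and group algebras.
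\end{abstract}

\noindent\textbf{Keywords:} $\ast$-algebra; flat extension; hermitian functional; GNS construction; truncated moment problem.

\section{Introduction}

Suppose that a linear functional is known only on the polynomials of degree at most $2n+2$. Is it integration against a positive measure? Curto and Fialkow \cite{CF} showed that it is if its Hankel matrix is positive semidefinite and \emph{flat}, that is, of the same rank as the block indexed by the monomials of degree at most $n$. The heart of their result is that a flat functional extends to all polynomials with no increase of rank. Other proofs are in \cite{Schw,LM}.

Mourrain and Schm\"udgen \cite[Theorem 3.1]{MS} carried this over to a unital $*$-algebra $\cA$ with defining relations of degree at most $2m$. The two spaces of polynomials become subspaces $\cB\subseteq\cC$, possibly of infinite dimension, such that $\cC$ is connected to $1$ and contains $u\cB$ for each product $u$ of at most $m$ generators. The functional only has to be hermitian. Their proof takes three lemmas and eight propositions. It follows error terms through iterated prolongations of the Hankel kernel, and then computes the left ideal generated by these terms.

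The purpose of this note is to give a much shorter proof of the whole theorem. Let $\pi$ be a projection of $\cC$ into $\cB$ along the Hankel kernel. We compress all elements $u$ of degree at most $m$ at once, setting $X_ub=\pi(ub)$, and observe that
\[
 \sum_k u_kc_k=c\quad\Longrightarrow\quad \sum_k X_{u_k}\pi(c_k)=\pi(c)
 \qquad (c_k,c\in\cC).
\]
The verification is one chain of equalities. The case $c=0$ shows that the compressions satisfy the relations of $\cA$, and the case where the $u_k$ have degree at most one shows that the resulting representation reproduces $\pi$. The extension is then a vector functional of this representation. No error terms occur, and no property of prolongations of the kernel has to be established.

Several assumptions of \cite{MS} turn out to be unnecessary: $\cB$ need not be connected to $1$ or contain $1$, and neither $\cB$ nor $\cC$ need be $*$-invariant. We end with two applications. One recovers the Curto--Fialkow theorem, and the other treats positive definite functions on non-symmetric subsets of groups.

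The ingredients have a history. The operators $b\mapsto\pi(x_ib)$, their evaluation at $1$, and the idea of the uniqueness argument come from Laurent and Mourrain \cite{LM} and are used in \cite{MS}. The closest earlier argument, and the shortest we know for a special case, is that of Pironio, Navascu\'es and Ac\'{\i}n \cite[Theorem 2]{PNA}, for positive functionals on a free algebra truncated by degree. Moving a factor across the form, cutting words in half, and obtaining the moments from a vector functional all appear there. For related uses of multiplication operators in the commutative theory see \cite{Mou,LQ}. Baumbach and Bender \cite[Theorem 3.17]{BB} adapt \cite{LM} to toric coordinate rings, where relations must also be checked, and Popovych \cite{P} treats path $*$-algebras. Our contribution is the reduction of the general theorem to the implication displayed above; Remark~\ref{rem:compare} compares the proofs. We use no result from these papers.

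\section{Definitions and preliminaries}

Let $\cA$ be a complex unital $*$-algebra and $\cC$ a linear subspace with $1\in\cC$. The space
\[
 \cC^*\cC:=\Lin\{b^*a: a,b\in\cC\}
\]
is $*$-invariant and contains $\cC$. For $*$-invariant $\cC$ it is the space $\cC^2$ of \cite{MS}. A linear functional $L$ on $\cC^*\cC$ is \emph{hermitian} if $L(a^*)=\overline{L(a)}$ for all $a\in\cC^*\cC$, and \emph{positive} if $L(a^*a)\geq0$ for all $a\in\cC$. A hermitian $L$ gives a hermitian form on $\cC$ and its kernel:
\[
 \langle a,b\rangle_L:=L(b^*a),\qquad
 K_L(\cC):=\{a\in\cC:\langle a,b\rangle_L=0\text{ for all }b\in\cC\}.
\]

\begin{definition}
A hermitian functional $L$ on $\cC^*\cC$ is {\rm flat} with respect to a subspace $\cB\subseteq\cC$ if\/ $\cC=\cB+K_L(\cC)$.
\end{definition}

If $\dim\cC<\infty$ and the form has the same rank on $\cB$ as on $\cC$, then $L$ is flat with respect to $\cB$. Indeed, with $K=K_L(\cC)$, the rank on $\cB$ is at most $\dim(\cB+K)/K$, while the rank on $\cC$ is $\dim\cC/K$.

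A \emph{$*$-representation} of $\cA$ on a space $V$ with a hermitian form is a unital homomorphism $\rho:\cA\to\End(V)$ such that $\langle\rho(a)v,w\rangle=\langle v,\rho(a^*)w\rangle$. If $\cL$ is a hermitian functional on all of $\cA$, then $K_\cL(\cA)$ is a left ideal. Left multiplication on $\cA/K_\cL(\cA)$ is the \emph{GNS representation} $\rho_\cL$ of $\cL$.

Fix a family $(a_i)_{i\in I}$ of generators of the unital algebra $\cA$ such that each $a_i^*$ is again one of the generators. Let $\cA_m$ be the span of all products of at most $m$ generators, including the empty product $1$. This space is $*$-invariant.

\begin{definition}
For a subspace $V\subseteq\cA$ put $V^+:=V+\sum_i a_iV$. Iterating $m$ times gives $V^{[m]}=\Lin\{uv:u\in\cA_m,\ v\in V\}$. The space $V$ is {\rm connected to $1$} if it is the union of subspaces $\CC 1=V_0\subseteq V_1\subseteq\cdots$ with $V_{l+1}\subseteq V_l^+$.
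\end{definition}

(In \cite{MS} the summand $V$ is left out of $V^+$. With that reading, the existence of a space connected to $1$ forces $1\in\Lin\{a_i\}$, so the two definitions agree.)

Finally, let $\cF=\CC\langle x_i: i\in I\rangle$ be the free unital algebra and $\sigma:\cF\to\cA$ the homomorphism with $\sigma(x_i)=a_i$. We write $\delta(\cA)$ for the least $d$ such that the two-sided ideal $\ker\sigma$ is generated by elements of degree at most $d$, and $\delta(\cA)=\infty$ if there is no such $d$.

\section{The extension theorem}

\begin{theorem}\label{thm:main}
Let $m\geq1$ be an integer with $2m\geq\delta(\cA)$. Let $\cB$ and $\cC$ be subspaces of $\cA$ such that $\cC$ is connected to $1$ and $\cB^{[m]}\subseteq\cC$. Let $L$ be a hermitian functional on $\cC^*\cC$ that is flat with respect to $\cB$.
\begin{itemize}
\item[(i)] Exactly one hermitian functional $\cL$ on $\cA$ extends $L$ and is flat with respect to $\cC$. It is also flat with respect to $\cB$.
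\item[(ii)] Let $\cB'\subseteq\cB$ be any subspace with $\cC=\cB'\oplus K_L(\cC)$, and let $\pi:\cC\to\cB'$ be the corresponding projection. Then $\langle\cdot,\cdot\rangle_\cL$ is non-degenerate on $\cB'$, we have $\cA=\cB'\oplus K_\cL(\cA)$, and the corresponding projection $\pi_\cL:\cA\to\cB'$ extends $\pi$. When $\cA/K_\cL(\cA)$ is identified with $\cB'$, the GNS representation is
\[
 \rho_\cL(a)b=\pi_\cL(ab),\qquad a\in\cA,\ b\in\cB'.
\]
\item[(iii)] If $L$ is positive, then so is $\cL$, and $\langle\cdot,\cdot\rangle_\cL$ is a scalar product on $\cB'$.
\end{itemize}
\end{theorem}

Theorem 3.1 of \cite{MS} is the case in which $\cB$ and $\cC$ are both $*$-invariant and connected to $1$, and $1\in\cB'$.

For the proof, write $K=K_L(\cC)$ and $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_L$. Fix any $\cB'$ as in (ii); by flatness, every complement of $\cB\cap K$ in $\cB$ will do. Since $c-\pi(c)\in K$,
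\begin{equation}\label{eq:pi}
 \langle\pi(c),c'\rangle=\langle c,c'\rangle=\langle c,\pi(c')\rangle,
 \qquad c,c'\in\cC .
\end{equation}
Thus an element of $\cB'$ orthogonal to $\cB'$ lies in $\cB'\cap K=\{0\}$, so the form is non-degenerate on $\cB'$.

\subsection*{Coherence of the compressions}

If $u\in\cA_m$, then $u\cB'$ and $u^*\cB'$ lie in $\cB^{[m]}\subseteq\cC$. So we may define
\[
 X_u:\cB'\to\cB',\qquad X_ub:=\pi(ub).
\]

\begin{lemma}\label{lem:key}
For $u\in\cA_m$ the operators $X_u$ and $X_{u^*}$ are adjoint to each other. If $u_k\in\cA_m$, $c_k\in\cC$, and the finite sum $\sum_ku_kc_k$ lies in $\cC$, then
\begin{equation}\label{eq:key}
 \sum_kX_{u_k}\pi(c_k)=\pi\Big(\sum_ku_kc_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\cA_m$, $c\in\cC$ and $b\in\cB'$, two uses of \eqref{eq:pi} give
\[
 \langle X_u\pi(c),b\rangle=\langle u\pi(c),b\rangle
 =\langle\pi(c),u^*b\rangle=\langle c,u^*b\rangle=L(b^*uc).
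\]
The third term equals $\langle\pi(c),X_{u^*}b\rangle$, which proves the first claim. By the last term, both sides of \eqref{eq:key} pair with $b$ to $L(b^*\sum_ku_kc_k)$. They are therefore equal, by non-degeneracy.
\end{proof}

\subsection*{The representation of $\cA$}

Put $e:=\pi(1)$.

\begin{proposition}\label{prop:rep}
There is a $*$-representation $\rho$ of $\cA$ on $\cB'$ such that $\rho(c)e=\pi(c)$ for all $c\in\cC$.
\end{proposition}

\begin{proof}
Let $\phi:\cF\to\End(\cB')$ be the unital homomorphism with $\phi(x_i)=X_{a_i}$. For $v\in\cA_{m-1}$ and $b\in\cB'$, formula \eqref{eq:key} gives $X_{a_i}X_vb=\pi(a_ivb)=X_{a_iv}b$. Hence $\phi(p)=X_{\sigma(p)}$ whenever $\deg p\leq m$.

Let $g\in\ker\sigma$ have degree at most $2m$, and write $g=\sum_kp_kq_k$ with $\deg p_k,\deg q_k\leq m$. For $b\in\cB'$, formula \eqref{eq:key} gives
\[
 \phi(g)b=\sum_kX_{\sigma(p_k)}\pi\big(\sigma(q_k)b\big)=\pi\big(\sigma(g)b\big)=0 .
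\]
These $g$ generate $\ker\sigma$. So $\phi=\rho\circ\sigma$ for a unital homomorphism $\rho:\cA\to\End(\cB')$, and $\rho(u)=X_u$ for $u\in\cA_m$. The elements $a$ for which $\rho(a)$ and $\rho(a^*)$ are adjoint form a subalgebra. It contains $\cA_m$ by Lemma~\ref{lem:key}, so $\rho$ is a $*$-representation.

Let $(\cC_l)$ be a chain connecting $\cC$ to $1$. The identity $\rho(c)e=\pi(c)$ holds on $\cC_0=\CC1$. Suppose it holds on $\cC_l$. Any $c\in\cC_{l+1}$ is a sum $\sum_ku_kc_k$ with $u_k\in\cA_1$ and $c_k\in\cC_l$, and then $\rho(c)e=\sum_kX_{u_k}\pi(c_k)=\pi(c)$ by \eqref{eq:key}.
\end{proof}

\subsection*{The extension and its uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a\in\cA$ define
\[
 \pi_\cL(a):=\rho(a)e,\qquad \cL(a):=\langle\rho(a)e,e\rangle .
\]
By Proposition~\ref{prop:rep}, $\pi_\cL$ extends $\pi$, so it is a projection of $\cA$ onto $\cB'$. As $\rho$ is a $*$-representation, $\cL$ is hermitian and
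\begin{equation}\label{eq:gram}
 \cL(b^*a)=\langle\pi_\cL(a),\pi_\cL(b)\rangle,\qquad a,b\in\cA .
\end{equation}
For $a,b\in\cC$ the right side is $L(b^*a)$ by \eqref{eq:pi}, so $\cL$ extends $L$. Since the form is non-degenerate on $\cB'$, formula \eqref{eq:gram} gives $K_\cL(\cA)=\ker\pi_\cL$. Hence $\cA=\cB'\oplus K_\cL(\cA)$, and $\cL$ is flat with respect to $\cB$ and $\cC$. The equality $\pi_\cL(ab)=\rho(a)\pi_\cL(b)$ identifies $\rho_\cL$ with $\rho$ and gives the formula in (ii). If $L$ is positive, then $\cL$ is positive by \eqref{eq:gram}, and the non-degenerate form on $\cB'$ is definite by the Cauchy--Schwarz inequality.

It remains to prove uniqueness, which also shows that $\cL$ does not depend on $\cB'$. The space $\cB+\Lin(\cA K)$ contains $\cC$, hence $1$ and each $a_i\cB$. It is therefore stable under left multiplication by the generators, and equals $\cA$. Now let $\cL'$ be any hermitian extension of $L$ that is flat with respect to $\cC$. For the form of $\cL'$, the space $K$ is orthogonal to $\cC+K_{\cL'}(\cA)=\cA$. So $\cL'$ vanishes on $\cA K$ and equals $L$ on $\cB$, and this determines it.
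\end{proof}

\begin{remark}\label{rem:compare}
Lemma~\ref{lem:key} and Proposition~\ref{prop:rep} do the work of Lemmas 3.2, 3.4, 3.5 and Propositions 3.6, 3.7 of \cite{MS}, and formula \eqref{eq:gram} does that of Propositions 3.8--3.10, 3.12 and 3.13. In particular, $\cB$ and $\cC$ are never lifted to the free algebra.

In the commutative proof of \cite{LM}, commutativity of the operators, recovery of $\pi$ and recovery of $L$ are three lemmas with separate calculations. Here the first two are instances of \eqref{eq:key}, and the third needs no further induction.

The proof in \cite{PNA} starts from a Gram decomposition, which requires positivity, and uses that $\cC$ is spanned by all words up to a given length. It checks in turn that the operators are well defined, that they have the right adjoints, that they give the moments, and that they satisfy the constraints. Here the only calculation with $L$ needed to build the representation is the display in the proof of Lemma~\ref{lem:key}, and it covers indefinite forms and arbitrary connected subspaces.
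\end{remark}

\begin{remark}
The condition $m\geq1$, implicit in \cite{MS}, is needed. If $\cA=\CC[x]$ with $x=x^*$ and $\cB=\cC=\CC1$, then every evaluation at a real point is a flat extension of $L(1)=1$.

The bound $2m\geq\delta(\cA)$ is sharp. Take $\cA=\CC[x]/(x^{2m+1})$, $\cB=\CC1$, $\cC=\cA_m$, and $L(x^k)=1$ for $0\leq k\leq2m$. The form on $\cC$ is positive semidefinite of rank one, so $L$ is flat with respect to $\cB$. As $\cC^*\cC=\cA$, the only extension of $L$ is $L$ itself. The matrix $(L(x^{j+k}))_{j,k=0}^{2m}$ has ones on its antidiagonal and zeros below it. Hence $K_L(\cA)=\{0\}$, and $L$ is not flat on $\cA$ with respect to $\cC$.

For an example showing that connectedness cannot be dropped altogether, see \cite[Section 1]{LM}.
\end{remark}

\section{Applications}

\subsection{Truncated moment problem on $\RR^d$}

Let $\cA=\CC[x_1,\dots,x_d]$ with hermitian generators $x_i$. The commutators generate all relations, so $\delta(\cA)\leq2$.

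\begin{proposition}[Curto and Fialkow \cite{CF}]
Let $L$ be a positive hermitian functional on $\cA_{2n+2}$ whose form has the same rank $r$ on $\cA_n$ and on $\cA_{n+1}$. Then $L$ is integration against a positive measure supported on at most $r$ points of $\RR^d$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m=1$, $\cB=\cA_n$ and $\cC=\cA_{n+1}$. The $\rho_\cL(x_i)$ are commuting self-adjoint operators on the $r$-dimensional Hilbert space $\cB'$. Choose an orthonormal basis $f_1,\dots,f_r$ of joint eigenvectors, with joint eigenvalues $t_1,\dots,t_r\in\RR^d$. Then $\cL(p)=\sum_j|\langle e,f_j\rangle|^2\,p(t_j)$ for all $p\in\cA$.
\end{proof}

\subsection{Truncated moment problem for groups}

Let $G$ be a group given by generators and by relators of length at most $4m$, where $m\geq1$. Call the generators and their inverses \emph{letters}. They generate the $*$-algebra $\cA=\CC[G]$, in which $g^*=g^{-1}$. Each relator can be written as $w_1w_2^{-1}$ with words $w_1,w_2$ of length at most $2m$. The relations $w_1=w_2$, together with $ss^{-1}=1$ for all letters $s$, define $\cA$. Hence $\delta(\cA)\leq2m$.

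\begin{proposition}
Let $B\subseteq C$ be finite subsets of $G$ with $1\in C$. Assume that $C$ is connected in the graph with edges $\{g,sg\}$, $s$ a letter, and that $wB\subseteq C$ for all words $w$ of length at most $m$. Let $f:C^{-1}C\to\CC$ be such that $(f(h^{-1}g))_{g,h\in C}$ is positive semidefinite and has the same rank $r$ as its principal submatrix indexed by $B$. Then there are a unitary representation $U$ of $G$ of dimension $r$ and a vector $e$ with
\[
 f(g)=\langle U(g)e,e\rangle\qquad\text{for all } g\in C^{-1}C .
\]
\end{proposition}

\begin{proof}
Put $\cB=\Lin B$ and $\cC=\Lin C$, so that $\cB^{[m]}\subseteq\cC$. Filtering $C$ by the distance from $1$ inside $C$ shows that $\cC$ is connected to $1$. The linear extension of $f$ to $\cC^*\cC$ is hermitian, positive, and flat with respect to $\cB$. Apply Theorem~\ref{thm:main} and let $U$ be the restriction of $\rho_\cL$ to $G$.
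\end{proof}

Neither $B$ nor $C$ has to be closed under inversion, so this statement uses the weaker hypotheses of Theorem~\ref{thm:main}.

\end{document}
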